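\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[A short proof for walks with geometric area tilts]{A short proof of the scaling limit for random walks with geometric area tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}_n^+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
Serio proved that ordered random walks above a hard wall, with geometrically growing area tilts, converge under diffusive scaling to the Brownian line ensemble of Caputo, Ioffe, and Wachtel, when the length of the interval and then the number of curves tend to infinity. We give a short proof of this theorem, for bridges and for walks with a free right endpoint, with arbitrary bounded boundary data and no rate condition on the length. The transfer operator converges in norm, which controls the bulk. The boundary data are controlled by a doubling inequality for the probability that the walks stay ordered, which follows from a one-step induction on scales. No coupling, monotonicity of the walks, strong approximation, or limit theorem for walks in cones is used.
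\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

At low temperature, the $(2+1)$D solid-on-solid (SOS) surface above a hard wall is described by a stack of level lines. Each line is penalized by the area it cuts off, with a coefficient that grows geometrically down the stack \cite{SOS}. The 1:2:3 scaling relation for these lines was recently established in \cite{CHKS}. The usual effective model replaces them by ordered random walks with area tilts.

One such walk converges to the Ferrari--Spohn diffusion \cite{ISV}, and a fixed number of walks with equal tilts converge to its determinantal analogue \cite{IVW}. For geometric tilts, Caputo, Ioffe, and Wachtel \cite{CIW19,CIW2} studied a Brownian model and constructed its limits: $\mu_n$ with $n$ curves, and $\mu$ with infinitely many. Other boundary conditions for that model were treated in \cite{DLZ,CG}.

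Serio \cite{Ser} showed that the random walk ensembles converge to $\mu_n$, and hence to $\mu$ when $n\to\infty$ afterwards. His proof rests on the mixing theorem of \cite{IVW}, which he extends to free endpoints. That theorem is proved by coupling two ensembles on good blocks, using strong approximation and limit theorems for walks in cones \cite{DW,DuW}. Hegde, Kim, and Serio \cite{HKS} later allowed a growing number of curves and high boundary data. They need stochastic monotonicity, which holds for example for log-concave steps, and an interval whose rescaled length is at least a power of a logarithm. Their result therefore does not contain that of \cite{Ser}.

In this paper we prove the convergence theorems of \cite{Ser} from the classical limit theorems for unconstrained walks. The transfer operator over one macroscopic time block converges in Hilbert--Schmidt norm to an operator with a spectral gap. Its iterates therefore forget any initial vector that is not almost orthogonal to the ground state. The real difficulty is to verify this condition when the walks start a few lattice spacings from each other or from the wall. We reduce it to the statement that staying ordered until time $2t$ is at most a constant factor less likely than staying ordered until time $t$, and we prove that statement directly.

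Several ideas are borrowed. The spectral analysis of the Brownian operator is due to Dembo, Lubetzky, and Zeitouni \cite{DLZ}, who also had to bound an overlap with the ground state near the wall. Strong convergence of the discrete semigroups appears in \cite{ISV,IVW}. The pointwise part of Lemma \ref{kernel} follows the argument of \cite[Lemma 2.1]{Ser}. The induction in Section \ref{entrancepf} is in the spirit of the box argument of Bass and Burdzy \cite{BB} and of Lawler's separation lemma \cite{Law}. Stopping a walk when it first gets far from the boundary of a cone is a device used in \cite{DW}, and on dyadic scales in \cite{HRS}. Much finer estimates for walks in cones are known \cite{Var,DW}; the contribution here is the short route to the scaling limit.

\subsection{Definitions}

Fix $\mathfrak a>0$, $\mathfrak b>1$, and a number of curves $n$. For $x\in\R^n$ put $|x|=\max_i|x_i|$ and $x_{n+1}=0$, and let
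\[
\A=\{x\in\R^n: x_1>\dots>x_n>0\},\qquad V(x)=\mathfrak a\sum_{i=1}^n\mathfrak b^{i-1}x_i .
\]
Let $p$ be a probability distribution on $\Z$ with mean $0$, variance $1$, and finite moments of every order. This includes the step distributions of \cite{Ser}. We allow $p$ to be periodic. Let $D\ge1$ be the largest integer such that $p$ is supported on a single class $z_0+D\Z$, and write $\mathbf z=(z_0,\dots,z_0)$.

Under $\bP_x$, the process $X=(X_1,\dots,X_n)$ consists of $n$ independent walks with step law $p$, started from $x\in\Z^n$. Let $\tau=\min\{j\ge0:X(j)\notin\A\}$. For $\lambda>0$ define
\[
Z_t(x,y)=\bE_x\Big[e^{-\lambda\sum_{j=0}^{t-1}V(X(j))};\ \tau>t,\ X(t)=y\Big],\qquad Z_t(x)=\sum_yZ_t(x,y).
\]
For $u\in\A\cap\Z^n$, the ensemble of \emph{walks} $\PP^u_{N,\lambda}$ is obtained by starting $X$ from $u$ at time $-N$, weighting it by
\[
\one\{X(j)\in\A\text{ for }-N\le j\le N\}\,\exp\Big(-\lambda\sum_{j=-N}^{N-1}V(X(j))\Big),
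\]
and normalizing. The ensemble of \emph{bridges} $\PP^{u,v}_{N,\lambda}$ is further conditioned on $X(N)=v\in\A\cap\Z^n$. This requires
\begin{equation}\label{parity}
v-u\in 2N\mathbf z+D\Z^n,
\end{equation}
which we assume whenever bridges are discussed. We set $h=\lambda^{1/3}$. For a functional $F$ on $C([-T,T],\R^n)$, we write $\PP^u_{N,\lambda}[F]$ and $\PP^{u,v}_{N,\lambda}[F]$ for the expectation of $F$ evaluated at the linearly interpolated path $s\mapsto hX(h^{-2}s)$, $|s|\le T$.

Next, let $\mathbf B^{x,y}_M$ be the law of the $n$-dimensional Brownian bridge from $x$ to $y$ on $[-M,M]$, multiplied by the Gaussian transition density from $x$ to $y$ in time $2M$. For $x,y\in\A$ put
\begin{equation}\label{brownian}
\mathcal K^F_M(x,y)=\mathbf B_M^{x,y}\Big[F(B)\,e^{-\int_{-M}^MV(B(s))\,ds};\ B(s)\in\A\text{ for }|s|\le M\Big],\qquad
\PP^{x,y}_M[F]=\frac{\mathcal K_M^F(x,y)}{\mathcal K_M^1(x,y)}.
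\end{equation}
The limiting measures are defined by
\begin{equation}\label{mu}
\mu_n=\lim_{M\to\infty}\lim_{\epsilon\downarrow0}\PP_M^{\epsilon w,\epsilon w},\qquad \mu=\lim_{n\to\infty}\mu_n .
\end{equation}
By \cite[Lemma 2.2 and Theorem 1.5]{CIW2}, these weak limits exist for any fixed number of top curves on any compact interval, and they do not depend on $w\in\A$.

\subsection{Main results}

The first two statements are Theorems 1 and 2 of \cite{Ser}, with the boundary data written in lattice units.

\begin{theorem}\label{main}
Fix $n\ge1$, $T,R>0$, and a bounded continuous functional $F$ on $C([-T,T],\R^n)$. As $\lambda\to0$ and $\lambda^{2/3}N\to\infty$,
\[
\PP^{u}_{N,\lambda}[F]\longrightarrow\mu_n[F]\qquad\text{and}\qquad \PP^{u,v}_{N,\lambda}[F]\longrightarrow\mu_n[F],
\]
uniformly over $u,v\in\A\cap\Z^n$ with $|u|,|v|\le R\lambda^{-1/3}$.
\end{theorem}

\begin{theorem}\label{infcurves}
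Let $\lambda_N\to0$ and $\lambda_N^{2/3}N\to\infty$. Let $u_N^n,v_N^n\in\A\cap\Z^n$ be such that $\lambda_N^{1/3}u_N^n$ and $\lambda_N^{1/3}v_N^n$ are bounded in $N$ for each $n$. If $F$ is a bounded continuous functional of a fixed number of top curves on $[-T,T]$, then
\[
\lim_{n\to\infty}\lim_{N\to\infty}\PP^{u_N^n}_{N,\lambda_N}[F]=\lim_{n\to\infty}\lim_{N\to\infty}\PP^{u_N^n,v_N^n}_{N,\lambda_N}[F]=\mu[F].
\]
\end{theorem}

\begin{remark}
The choice $\lambda=1/N$ gives 1:2:3 scaling, but $\lambda^{2/3}N$ may diverge arbitrarily slowly. Our constants depend on $n$, so, as in \cite{Ser}, the order of limits in Theorem \ref{infcurves} is fixed.
\end{remark}

\begin{remark}
The assumption $\mathfrak b>1$ enters only through \eqref{mu}. In particular, Steps 1--3 of the proof also give convergence for the equal-tilt model of \cite{IVW} with linear potential.
\end{remark}

In place of the mixing theorem of \cite{IVW,Ser}, we use the following estimate, in which the area tilt does not appear. We apply it in Section \ref{convpf} and prove it in Section \ref{entrancepf}.

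\begin{theorem}\label{entrance}
There is a constant $C=C(n,p)$ such that for all $u\in\A\cap\Z^n$ and $t\ge1$,
\[
\max_y\bP_u(X(t)=y\mid\tau>t)\le Ct^{-n/2},\qquad
\bE_u\Big[\max_{j\le t}|X(j)-u|\ \Big|\ \tau>t\Big]\le C\sqrt t .
\]
\end{theorem}

\section{Proof of convergence}\label{convpf}

Throughout this section $T$ and $R$ are fixed and $\lambda$ is small. The positive constants $c,C$ may depend on $n,p,\mathfrak a,\mathfrak b,T,R$, and may change from line to line.

\subsection{Preliminaries}

Besides Donsker's theorem, we use three classical facts about the unconstrained walk.
\begin{enumerate}
\item[(a)] \emph{Local limit theorem} \cite[\S49]{GK}. With $\gamma$ the standard Gaussian density on $\R^n$,
\[
\sup_{y\in t\mathbf z+D\Z^n}\big|D^{-n}t^{n/2}\,\bP_0(X(t)=y)-\gamma(y/\sqrt t)\big|\longrightarrow0\qquad(t\to\infty).
\]
In particular, $\bP_x(X_i(t)=a)\le Ct^{-1/2}$ and $\bP_x(X(t)=y)\le Ct^{-n/2}$ for all $t\ge1$.
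\item[(b)] \emph{Invariance principle for bridges} \cite{Lig}. If $y_t\in t\mathbf z+D\Z^n$ and $y_t/\sqrt t\to y$, then under $\bP_0(\,\cdot\mid X(t)=y_t)$ the path $(X(st)/\sqrt t)_{0\le s\le1}$ converges weakly to the Brownian bridge from $0$ to $y$. (By (a), on $[0,s]$ with $s<1$ the bridge has a bounded, convergent density with respect to the free walk. So Donsker's theorem applies there, and time reversal gives tightness near $1$.)
\item[(c)] \emph{Maximal inequality.} For each $r\ge2$, we have $\bE_0[\max_{j\le t}|X(j)|^r]\le C_rt^{r/2}$, by the inequalities of Doob and Marcinkiewicz--Zygmund.
\end{enumerate}
Reading a path backwards replaces $p_z$ by $p_{-z}$, which satisfies the same hypotheses, and makes the area sum run over $1\le j\le t$ instead of $0\le j<t$. Neither change affects any estimate below.

Let $m$ be the least multiple of $2D$ with $h^2m\ge2T$, so that $h^2m\to2T$. At multiples of time $m$ the walk stays in a single coset $\Lambda$ of $D\Z^n$ in $\Z^n$. To each $a\in\Lambda$ attach the cell $h(a+Q)$, where
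\[
Q=\{y\in\R^n:0\le y_i-y_{i+1}<D\text{ for }1\le i\le n\}.
\]
The linear map $y\mapsto(y_i-y_{i+1})_{i\le n}$ is a bijection of $\Z^n$, so the cells tile $\R^n$ and have volume $(Dh)^n$. Moreover, the cell of a point of $\A$ lies in $\A$. Write $[x]$ for the point of $\Lambda$ whose cell contains $x$; thus $|h[x]-x|\le nDh$.

For a bounded continuous functional $F$ on $C([-T,T],\R^n)$, define a kernel on $\A\times\A$ by
\[
K_\lambda^F(x,y)=(Dh)^{-n}\,\bE_{[x]}\Big[F\,e^{-\lambda\sum_{j=0}^{m-1}V(X(j))};\ \tau>m,\ X(m)=[y]\Big].
\]
Here $F$ is evaluated after shifting the path to the time interval $[-m/2,m/2]$ and rescaling. Let $K^F=\mathcal K^F_T$ be the Brownian kernel \eqref{brownian}. We omit the superscript when $F=1$. All kernels act on $L^2(\A)$, whose norm and inner product are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{kernel}
As $\lambda\to0$, with $\Lambda$ depending arbitrarily on $\lambda$, we have $K_\lambda^F\to K^F$ pointwise and in $L^2(\A\times\A)$, hence in operator norm. Moreover,
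\begin{equation}\label{decay}
Z_t(a)\le C(1+h|a|)^{-2n}\qquad\text{for }a\in\Z^n,\ m/2\le t\le 2m.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x,y\in\A$. Then $K^F_\lambda(x,y)$ is the product of $(Dh)^{-n}\bP_{[x]}(X(m)=[y])$ and an expectation over a random walk bridge. By (a), the first factor tends to the total mass of $\mathbf B^{x,y}_T$. By (b) and Skorokhod's representation, we may assume that the rescaled bridge converges uniformly to a Brownian bridge $B$, after a linear time change tending to the identity. The area $h^2\sum_jV(hX(j))$ is then a Riemann sum tending to $\int V(B)$. The indicator of $\{\tau>m\}$ converges unless one of the gaps $B_i-B_{i+1}$, with $B_{n+1}=0$, has minimum exactly $0$. This has probability zero, since each gap is a Brownian bridge with positive endpoints. Bounded convergence gives $K_\lambda^F(x,y)\to K^F(x,y)$.

For \eqref{decay} we may take $a\in\A$, so that $|a|=a_1$. A surviving path that stays within $|a|/2$ of $a$ has area at least $\mathfrak ah^3t|a|/2\ge ch|a|$. Hence (c) gives
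\[
Z_t(a)\le e^{-ch|a|}+C(h|a|)^{-2n},
\]
and \eqref{decay} follows because $Z_t\le1$.

Finally, splitting at time $m/2$ and using (a) gives $Z_m(a,b)\le Cm^{-n/2}Z_{m/2}(a)$. Thus $K_\lambda(x,y)\le C(1+|x|)^{-2n}$, and by time reversal $K_\lambda(x,y)\le C(1+|y|)^{-2n}$. The product of these two bounds is an integrable majorant for $K_\lambda^2$. Since $|K^F_\lambda|\le\sup|F|\,K_\lambda$, dominated convergence gives convergence in $L^2$.
\end{proof}

The kernel $K$ is symmetric and square integrable, and it is strictly positive because $\A$ is open and convex. By the Perron--Frobenius theorem, there is a unit vector $\varphi$, positive almost everywhere, such that
\[
K\varphi=\theta\varphi,\qquad \theta':=\big\|K|_{\varphi^\perp}\big\|<\theta:=\|K\|.
\]
(If $Kf=\pm\theta f$ with $f\ne0$, then $|\langle f,Kf\rangle|\ge\langle|f|,K|f|\rangle$, which forces $f$ to have constant sign. Then $f=\pm Kf/\theta$ vanishes almost nowhere, and two such functions cannot be orthogonal. Compactness gives the gap.)

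\begin{lemma}\label{forget}
Consider sequences of operators $G$, integers $k$, and vectors $f$ such that $\|G-K\|\to0$, $k\to\infty$, and
\begin{equation}\label{overlap}
\|f\|\le C,\qquad\langle f,\varphi\rangle\ge c>0.
\end{equation}
Then $\langle G^kf,\varphi\rangle>0$ eventually, and $G^kf/\langle G^kf,\varphi\rangle\to\varphi$ in $L^2(\A)$.
\end{lemma}

\begin{proof}
If $\langle g,\varphi\rangle>0$, write $g=\langle g,\varphi\rangle(\varphi+w)$ with $w\perp\varphi$, and set $\Delta(g)=\|w\|$. Then $\Delta(f)\le A:=C/c$. Put $\epsilon=(1+A)\|G-K\|$. Whenever $\Delta(g)\le A$, the vector $G(\varphi+w)$ is within $\epsilon$ of $\theta\varphi+Kw$, and $Kw\perp\varphi$. So for small $\epsilon$ we have $\langle Gg,\varphi\rangle>0$ and
\[
\Delta(Gg)\le\frac{\theta'\Delta(g)+\epsilon}{\theta-\epsilon}\le A .
\]
We may therefore iterate, obtaining
\[
\Delta(G^kf)\le\Big(\frac{\theta'}{\theta-\epsilon}\Big)^kA+\frac{\epsilon}{\theta-\theta'-\epsilon}\longrightarrow0.\qedhere
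\]
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{infcurves}}

Take any sequence of data $(\lambda,N,u,v)$ with $\lambda\to0$, $h^2N\to\infty$, and $h|u|,h|v|\le R$.

\medskip\noindent\emph{Step 1: Factorization.}
Write $N-m/2=km+t$ with $m\le t<2m$, so that $k\to\infty$. Cut $[-N,N]$ into two end blocks of length $t$ and $2k+1$ blocks of length $m$. At each cut the walk lies in $\Lambda=u+t\mathbf z+D\Z^n$. The end blocks contribute the functions
\[
f(x)=\frac{Z_t(u,[x])}{(Dh)^n\,\bP_u(\tau>t)},\qquad
g(y)=\begin{cases}\dfrac{Z_t([y],v)}{(Dh)^n\,\widehat\bP_v(\tau>t)}&\text{for bridges,}\\[3mm] Z_t([y])&\text{for walks,}\end{cases}
\]
where $\widehat\bP$ refers to the reversed walk. By the Markov property, the expectation of $F$ in either ensemble equals
\begin{equation}\label{ratio}
\frac{\langle (K_\lambda^*)^kf,\;K_\lambda^F\,K_\lambda^kg\rangle}{\langle (K_\lambda^*)^kf,\;K_\lambda\,K_\lambda^kg\rangle}.
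\end{equation}

\medskip\noindent\emph{Step 2: Both $f$ and $g$ satisfy \eqref{overlap}.}
We have $\int f\le1$. Since $h^2t$ is bounded above and below, the first bound of Theorem \ref{entrance} gives $f\le C_1$ for a constant $C_1$. Hence $\|f\|^2\le C_1$.

By the second bound and Markov's inequality, there is a constant $R'$ such that, given $\tau>t$, we have $h\max_{j\le t}|X(j)|\le R'$ with probability at least $1/2$. On this event the area is bounded by a constant. So the set $U=\{x\in\A:|x|\le R'+1\}$ satisfies $\int_Uf\ge c_1$ for a constant $c_1>0$. Choose $\delta>0$ so that $\{x\in U:\varphi(x)<\delta\}$ has volume at most $c_1/(2C_1)$. Then $\langle f,\varphi\rangle\ge\delta c_1/2$.

For bridges, \eqref{parity} says that the reversed walk from $v$ lies in $\Lambda$ after $t$ steps, so the same argument applies to $g$. For walks, $\|g\|\le C$ by \eqref{decay}. Since $Z_t(a)$ is nonincreasing in $t$, we also have $g\ge Z_{2m}([\,\cdot\,])\ge K_\lambda^2\psi$, where $\psi=\min(\varphi,1)$. Therefore $\liminf\langle g,\varphi\rangle\ge\theta^2\langle\psi,\varphi\rangle>0$ by Lemma \ref{kernel}.

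\medskip\noindent\emph{Step 3: Convergence.}
By Lemma \ref{kernel}, both $K_\lambda$ and $K_\lambda^*$ tend to $K$ in norm. By Lemma \ref{forget}, positive multiples of $(K_\lambda^*)^kf$ and of $K_\lambda^kg$ tend to $\varphi$. So the denominator of \eqref{ratio} is eventually positive, and since $K^F_\lambda\to K^F$ in norm, the ratio tends to
\[
\nu[F]:=\theta^{-1}\langle\varphi,K^F\varphi\rangle .
\]
The sequence of data was arbitrary, so the convergence is uniform in the sense of Theorem \ref{main}.

\medskip\noindent\emph{Step 4: Identification of the limit.}
Let $\eta>0$. By this uniformity, there is $M_0>T$ such that $|\PP^{u,u}_{N,\lambda}[F]-\nu[F]|\le\eta$ whenever $\lambda$ is small, $h^2N\ge M_0$, $h|u|\le2$, and $D$ divides $N$. Fix $M\ge M_0$ and $x\in\A$ with $|x|\le1$. Apply the pointwise statement of Lemma \ref{kernel} with $M$ in place of $T$, and take $N=m/2$ and $u=[x]$ for the corresponding $m$. As $\lambda\to0$ this gives
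\[
\PP^{u,u}_{N,\lambda}[F]=\frac{K^F_\lambda(x,x)}{K_\lambda(x,x)}\longrightarrow\PP^{x,x}_M[F],
\]
so $|\PP^{x,x}_M[F]-\nu[F]|\le\eta$. Put $x=\epsilon w$, and let $\epsilon\downarrow0$ and then $M\to\infty$. By \eqref{mu}, $|\mu_n[F]-\nu[F]|\le\eta$. Thus $\nu[F]=\mu_n[F]$, which proves Theorem \ref{main}.

In Theorem \ref{infcurves} the inner limits therefore equal $\mu_n[F]$, which tends to $\mu[F]$ by \eqref{mu}.\qed

\section{Entrance estimates for walks}\label{entrancepf}

It remains to prove Theorem \ref{entrance}. Fix $u\in\A\cap\Z^n$ and write $q(t)=\bP_u(\tau>t)$. Constants in this section depend only on $n$ and $p$; in particular, they do not depend on $u$.

\subsection{Reduction to a doubling inequality}

\begin{lemma}\label{doubling}
There is $\kappa\in(0,1)$ such that $q(t)\ge\kappa\,q(\lfloor t/2\rfloor)$ for all $t\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{entrance}]
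The Markov property at time $\lfloor t/2\rfloor$, fact (a), and Lemma \ref{doubling} give
\[
\bP_u(X(t)=y,\ \tau>t)\le Ct^{-n/2}q(\lfloor t/2\rfloor)\le C\kappa^{-1}t^{-n/2}q(t),
\]
which is the first bound. For the second, let $t_k=\lfloor2^{-k}t\rfloor$. For each $k\ge0$ with $t_k\ge1$, put
\[
Y_k=\max_{t_{k+1}\le j\le t_k}|X(j)-X(t_{k+1})|,
\]
so that $\max_{j\le t}|X(j)-u|\le\sum_kY_k$. The variable $Y_k$ is independent of the event $\{\tau>t_{k+1}\}$, which contains $\{\tau>t\}$. By (c) and Lemma \ref{doubling},
\[
\bE_u[Y_k^r\mid\tau>t]\le\bE_u[Y_k^r]\,\frac{q(t_{k+1})}{q(t)}\le C_r(2^{-k}t)^{r/2}\kappa^{-k-1}.
\]
Fix $r\ge2$ with $\kappa^{-1/r}<\sqrt2$. Jensen's inequality gives $\bE_u[Y_k\mid\tau>t]\le C\sqrt t\,(\kappa^{-1/r}/\sqrt2)^k$, and we sum over $k$.
\end{proof}

\subsection{Proof of Lemma \ref{doubling}}

Let $d(x)=\min_{1\le i\le n}(x_i-x_{i+1})$ be the smallest gap, including the gap to the wall. Then $\A=\{d>0\}$ and $d(x+y)\ge d(x)+d(y)$. We first show that the smallest gap can be doubled at a constant cost.

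\begin{lemma}\label{step}
There are an integer $L_0\ge1$ and $\rho\in(0,1)$ such that, for every integer $\ell\ge1$ and every $x\in\Z^n$ with $d(x)\ge\ell$,
\[
\bP_x\big(\tau>L_0\ell^2,\ d(X(L_0\ell^2))\ge2\ell\big)\ge\rho .
\]
\end{lemma}

\begin{proof}
Choose integers $\alpha,\beta\ge1$ with $p_\alpha,p_{-\beta}>0$, and let $L_0=n(\alpha+\beta)$. By superadditivity of $d$, it suffices to bound from below the probabilities
\[
\rho_\ell=\bP_0\Big(\min_{j\le L_0\ell^2}d(X(j))>-\ell,\quad d(X(L_0\ell^2))\ge\ell\Big).
\]
Donsker's theorem gives $\liminf_{\ell\to\infty}\rho_\ell>0$, so we need only check that each $\rho_\ell$ is positive. Let the $i$th walk make steps $\alpha$, except that its last $(i-1)\ell$ steps are $-\beta$. Each gap between consecutive walks is then nondecreasing, and ends at $\ell(\alpha+\beta)\ge\ell$. The bottom walk rises and then falls, ending at $L_0\ell^2\alpha-(n-1)\ell(\alpha+\beta)\ge\ell$. This path has positive probability and realizes the event.
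\end{proof}

We now compare surviving with reaching a large gap. For an integer $L\ge L_0$, to be chosen, and $k\ge0$, set
\[
\sigma_k=\min\{j\ge0:d(X(j))\ge2^k\},\qquad s_k=\bP_u(\sigma_k\le L4^k,\ \sigma_k<\tau),\qquad q_k=q(L4^k).
\]
Since $u$ is a lattice point of $\A$, we have $\sigma_0=0$ and $s_0=1$. The strong Markov property at $\sigma_k$ and Lemma \ref{step} with $\ell=2^k$ give
\begin{equation}\label{up}
s_{k+1}\ge\rho\,s_k ,
\end{equation}
because $L4^k+L_04^k\le L4^{k+1}$. Note that $\rho$ does not depend on $L$.

Suppose that the walk survives until time $L4^{k+1}$ but $\sigma_{k+1}>L4^{k+1}$. Then it survives until time $L4^k$, and $3L4^k$ steps later one of its $n$ gaps lies in $\{1,\dots,2^{k+1}\}$. By (a) and the independence of the coordinates, a gap takes any given value after these steps with probability at most $C(L4^k)^{-1/2}$, wherever it starts. Hence
\begin{equation}\label{down}
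q_{k+1}\le s_{k+1}+CL^{-1/2}q_k .
\end{equation}
Fix $L$ so that $CL^{-1/2}\le\rho/2$. Then
\begin{equation}\label{compare}
q_k\le2s_k\qquad\text{for all }k\ge0.
\end{equation}
Indeed, this holds for $k=0$, and if it holds for $k$, then \eqref{down} and \eqref{up} give $q_{k+1}\le s_{k+1}+\rho s_k\le2s_{k+1}$.

Given $t\ge1$, let $k\ge0$ be the least integer with $t<8L4^k$. Either $k=0$ or $\lfloor t/2\rfloor\ge L4^k$, and in both cases $q(\lfloor t/2\rfloor)\le2s_k$, by $s_0=1$ and by \eqref{compare} respectively. Fix an integer $J$ with $4^{J-1}\ge8L$. Starting at time $\sigma_k$, apply Lemma \ref{step} successively with $\ell=2^k,\dots,2^{k+J-1}$. With probability at least $\rho^J$, the walk survives at least $4^{k+J-1}>t$ further steps. Therefore
\[
q(t)\ge\rho^Js_k\ge\tfrac12\rho^J\,q(\lfloor t/2\rfloor),
\]
which is Lemma \ref{doubling} with $\kappa=\rho^J/2$.\qed

\end{document}
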